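\documentclass[oneside,10pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Markovi\'c's theorem]{A short proof of Markovi\'c's theorem on sharp inequalities over the unit polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Markovi\'c showed that certain integral inequalities for Hardy spaces in the polydisc pass, together with their extremal functions, from one choice of exponents to every other. We give a one-page proof. The inequality and the equality case both come from a single estimate for exponentials of Poisson integrals, which follows from Jensen's inequality. No boundary values of Hardy functions and no factorization theorems are used.
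\end{abstract}

\maketitle

\section{Introduction and the main theorem}

\subsection{Introduction}
Burbea~\cite{BURBEA} extended Carleman's isoperimetric inequality~\cite{CARLEMAN} to products of $H^2$ functions in the polydisc. In the disc, one changes the exponent in such an inequality by removing a Blaschke product and taking a power. In several variables the zeros cannot in general be removed. Arbitrary exponents were nevertheless reached by Kalaj~\cite{KALAJ} for two factors, and by Markovi\'c~\cite{M.PAMS} for any number of factors. Markovi\'c~\cite{M} then proved the general principle stated below as Theorem~\ref{TH.MAIN}.

The proof in~\cite{M} is an induction on slices of the given functions. It relies on the Riesz factorization, on Hardy classes of logarithmically subharmonic functions, on theorems of Zygmund and Davis about iterated boundary limits, and on two continuity arguments for integrals over slices. The equality case has to be followed through the induction. Recently Das, Rasila and Zhu~\cite[Section~3]{DRZ} used dilations to give a lighter proof of the product inequality, for Banach space valued functions and exponents at least $1$. That argument does not treat equality. It is also observed in~\cite{M} that dilations yield the inequality but not its extremal functions.

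Here the induction is carried out for exponentials of Poisson integrals of continuous functions, where no question of regularity arises. It shows that the inequality remains true when each $|f|^p$ on its left side is replaced by a certain \emph{strictly positive} continuous majorant. An extremal function therefore has no zeros, and the equality case needs no induction.

\subsection{Hardy spaces and Poisson integrals in the unit polydisc}
Let $\mathbf U$ be the unit disc, $\mathbf T$ the unit circle, and $m_n$ the Haar probability measure on $\mathbf T^n$. For $0<p<\infty$, an analytic function $f$ in $\mathbf U^n$ belongs to $H^p(\mathbf U^n)$ if
\[
\|f\|_p^p=\sup_{0<r<1}\int_{\mathbf T^n}|f(r\zeta)|^p\,dm_n(\zeta)<\infty .
\]
The Poisson integral of a continuous real function $\varphi$ on $\mathbf T^n$ is
\[
P[\varphi](z)=\int_{\mathbf T^n}P(z,\zeta)\varphi(\zeta)\,dm_n(\zeta),
\qquad P(z,\zeta)=\prod_{k=1}^n\frac{1-|z_k|^2}{|\zeta_k-z_k|^2}.
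\]
It is harmonic in each variable, hence harmonic in $\mathbf U^n\subset\mathbf R^{2n}$. We use three classical facts.

\begin{itemize}
\item[(J)] $e^{P[\varphi]}\le P[e^\varphi]$. This is Jensen's inequality for the probability measure $P(z,\cdot)\,dm_n$.
\item[(S)] If $f$ is analytic near $\overline{\mathbf U}^n$ and $|f|^p\le e^\varphi$ on $\mathbf T^n$, then $|f|^p\le e^{P[\varphi]}$ in $\mathbf U^n$. This is the subharmonicity of $\log|f|$, applied in each variable in turn.
\item[(H)] If a sequence of harmonic functions in a domain is locally uniformly bounded above, then some subsequence converges locally uniformly, either to a harmonic function or to $-\infty$. This is Harnack's compactness theorem~\cite[Chapter~1]{AG}.
\end{itemize}

\subsection{The main result}
Let $\mu$ be a measure on $\mathbf U$ with a positive density with respect to area, and let $\nu_n=\mu\times\dots\times\mu$ on $\mathbf U^n$. Let $\Phi:[0,\infty)^m\to[0,\infty)$ be continuous, zero whenever one of its arguments is zero, and strictly increasing in each argument when the others are positive. In particular, $\Phi$ is nondecreasing in each argument, and
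\begin{equation}\label{EQ.POSITIVE}
\Phi(x_1,\dots,x_m)>0\quad\text{if and only if}\quad x_1\cdots x_m>0 .
\end{equation}
For $f_j\in H^{p_j}(\mathbf U^n)$, $j=1,\dots,m$, consider the inequality
\begin{equation}\label{INEQ.MAIN}
\int_{\mathbf U^n}\Phi(|f_1|^{p_1},\dots,|f_m|^{p_m})\,d\nu_n
\le\Phi(\|f_1\|_{p_1}^{p_1},\dots,\|f_m\|_{p_m}^{p_m}).
\end{equation}
The hypothesis on $\Phi$ and $\mu$ is the following.

\medskip
\noindent$(\dag)$ {\it For some exponents $\tilde p_1,\dots,\tilde p_m\in(0,\infty)$, the inequality~\eqref{INEQ.MAIN} with $p_j=\tilde p_j$ holds for all $f_j\in H^{\tilde p_j}(\mathbf U^n)$, $n\ge1$.}
\medskip

\noindent The family of extremals $\mathcal E(\Phi,\nu_n)$ consists of the tuples $(\Psi_1,\dots,\Psi_m)$, with $\Psi_j\in H^{\tilde p_j}(\mathbf U^n)$ and $\Psi_j\not\equiv0$, that give equality in $(\dag)$.

\begin{theorem}[Markovi\'c~\cite{M}]\label{TH.MAIN}
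Suppose that $(\dag)$ holds. Let $n\ge 1$ and $p_1,\dots,p_m\in(0,\infty)$. Then~\eqref{INEQ.MAIN} is true for all $f_j\in H^{p_j}(\mathbf U^n)$, and in particular its integrand belongs to $L^1(\mathbf U^n,\nu_n)$. Furthermore:
\begin{enumerate}
\item if $(\Psi_1,\dots,\Psi_m)\in\mathcal E(\Phi,\nu_n)$, then no $\Psi_j$ has a zero in $\mathbf U^n$;
\item the two sides of~\eqref{INEQ.MAIN} are equal exactly when some $f_j\equiv0$, or there is a tuple $(\Psi_1,\dots,\Psi_m)\in\mathcal E(\Phi,\nu_n)$ such that every $f_j$ is a branch of $\Psi_j^{\tilde p_j/p_j}$.
\end{enumerate}
\end{theorem}

\begin{remark}
In~\cite{M} the dimension in $(\dag)$ is left implicit, and the proof invokes the condition in each of the dimensions $1,\dots,n$. We need the inequality in $(\dag)$ only in dimension one. Section~\ref{SEC.REMARKS} shows that this part of the hypothesis cannot be omitted.
\end{remark}

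\section{Preliminaries for the proof of the main theorem}

One lemma is needed.

\begin{lemma}\label{LE.POISSON}
If $(\dag)$ holds, then for all continuous real functions $\varphi_1,\dots,\varphi_m$ on $\mathbf T^n$,
\[
\int_{\mathbf U^n}\Phi\bigl(\dots,e^{P[\varphi_j]},\dots\bigr)\,d\nu_n
\le\Phi\Bigl(\dots,\int_{\mathbf T^n}e^{\varphi_j}\,dm_n,\dots\Bigr).
\]
\end{lemma}

\begin{proof}
Let $n=1$. Choose $F_j$ analytic in $\mathbf U$ with real part $P[\varphi_j]$, and put $g_j=e^{F_j/\tilde p_j}$. By (J), $|g_j|^{\tilde p_j}=e^{P[\varphi_j]}\le P[e^{\varphi_j}]$. Averaging over circles gives $\|g_j\|_{\tilde p_j}^{\tilde p_j}\le\int_{\mathbf T}e^{\varphi_j}\,dm_1$, so the claim follows from $(\dag)$ applied to $g_1,\dots,g_m$.

Let $n\ge2$, and assume the lemma in dimension $n-1$. For $z\in\mathbf U$, $\zeta\in\mathbf T$ and $\omega\in\mathbf T^{n-1}$, define the continuous functions
\[
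\varphi_j^z(\omega)=\int_{\mathbf T}P(z,\zeta)\varphi_j(\zeta,\omega)\,dm_1(\zeta),
\qquad
\psi_j(\zeta)=\log\int_{\mathbf T^{n-1}}e^{\varphi_j(\zeta,\omega)}\,dm_{n-1}(\omega).
\]
By (J) in the variable $\zeta$,
\[
e^{\varphi_j^z(\omega)-P[\psi_j](z)}
\le\int_{\mathbf T}P(z,\zeta)\,e^{\varphi_j(\zeta,\omega)-\psi_j(\zeta)}\,dm_1(\zeta).
\]
By the choice of $\psi_j$, the right side has integral $1$ with respect to $\omega$. Hence
\begin{equation}\label{INEQ.JENSEN}
\int_{\mathbf T^{n-1}}e^{\varphi_j^z}\,dm_{n-1}\le e^{P[\psi_j](z)} .
\end{equation}
We have $P[\varphi_j](z,w)=P[\varphi_j^z](w)$ for $w\in\mathbf U^{n-1}$. Integrate first in $w$, using the induction hypothesis and~\eqref{INEQ.JENSEN}, and then in $z$, using the case $n=1$:
\begin{align*}
\int_{\mathbf U^n}\Phi\bigl(\dots,e^{P[\varphi_j]},\dots\bigr)\,d\nu_n
&\le\int_{\mathbf U}\Phi\bigl(\dots,e^{P[\psi_j]},\dots\bigr)\,d\mu\\
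&\le\Phi\Bigl(\dots,\int_{\mathbf T}e^{\psi_j}\,dm_1,\dots\Bigr).
\end{align*}
Since $\int_{\mathbf T}e^{\psi_j}\,dm_1=\int_{\mathbf T^n}e^{\varphi_j}\,dm_n$, the lemma follows.
\end{proof}

\section{The proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{TH.MAIN}]
If some $f_j\equiv0$, both sides of~\eqref{INEQ.MAIN} vanish, so assume that no $f_j$ is identically zero. For $0<r<1$ put $\varphi_{j,r}(\zeta)=\log(|f_j(r\zeta)|^{p_j}+1-r)$. By (S) and (J),
\[
|f_j(rz)|^{p_j}\le e^{P[\varphi_{j,r}](z)}
\le\bigl(\|f_j\|_{p_j}^{p_j}+1\bigr)\max_{\zeta\in\mathbf T^n}P(z,\zeta),
\qquad z\in\mathbf U^n.
\]
The upper bound allows us to apply (H) as $r\to1$. The lower bound, at a point where $f_j\ne0$, excludes the limit $-\infty$. Thus, along one sequence $r\to1$, each $P[\varphi_{j,r}]$ converges to a harmonic function $h_j$, and $|f_j|^{p_j}\le e^{h_j}$. Since $\int_{\mathbf T^n}e^{\varphi_{j,r}}\,dm_n\le\|f_j\|_{p_j}^{p_j}+1-r$, Lemma~\ref{LE.POISSON} and Fatou's lemma give
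\begin{equation}\label{INEQ.CHAIN}
\int_{\mathbf U^n}\Phi(\dots,|f_j|^{p_j},\dots)\,d\nu_n
\le\int_{\mathbf U^n}\Phi(\dots,e^{h_j},\dots)\,d\nu_n
\le\Phi(\dots,\|f_j\|_{p_j}^{p_j},\dots).
\end{equation}
This proves~\eqref{INEQ.MAIN}.

Suppose that equality holds in~\eqref{INEQ.MAIN}. Then the two integrands in~\eqref{INEQ.CHAIN} have the same finite integral. They are continuous and ordered, and $\nu_n$ is positive on nonempty open sets, so they agree everywhere. By~\eqref{EQ.POSITIVE} the second integrand never vanishes, and therefore \emph{no $f_j$ has a zero}. The choice $p_j=\tilde p_j$ gives (1).

For (2) it now suffices to consider zero-free $f_j$. As $\mathbf U^n$ is simply connected, these are exactly the branches $f_j=\Psi_j^{\tilde p_j/p_j}$ with $\Psi_j\in H^{\tilde p_j}(\mathbf U^n)$ zero-free. Since $|f_j|^{p_j}=|\Psi_j|^{\tilde p_j}$, neither side of~\eqref{INEQ.MAIN} changes when the pairs $(f_j,p_j)$ are replaced by $(\Psi_j,\tilde p_j)$. So equality holds if and only if $(\Psi_1,\dots,\Psi_m)\in\mathcal E(\Phi,\nu_n)$.
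\end{proof}

\begin{remark}
Several ingredients come from earlier work. The case $n=1$ of Lemma~\ref{LE.POISSON} is the usual outer function construction, which appears in this context in~\cite{BR,M.PAMS,M}. Iterating a one-variable inequality by means of Minkowski's inequality is standard; see Bayart~\cite{BAYART} and Helson~\cite{HELSON}. Inequality~\eqref{INEQ.JENSEN} is the classical form of Minkowski's inequality for geometric means, and it replaces the logarithmic subharmonicity of slice norms proved in~\cite{M.PAMS,M}. Regularization by dilating and adding a small constant is used in~\cite{DRZ}, and $n$-harmonic majorants of $\log|f|$ are studied in~\cite{RUDIN}. The plan of first excluding zeros and then taking powers is that of~\cite{M.PAMS,M}. What we add is the middle term of~\eqref{INEQ.CHAIN}, which survives the limit $r\to1$ and detects zeros in all variables at once.
\end{remark}

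\section{On the Burbea inequality and the condition $(\dag)$}

Nothing in this section is needed for the proof above.

\subsection{The Burbea inequality for arbitrary exponents}
We recall the application made in~\cite{M}. Let $m\ge2$, let $dA$ be the area measure, and take
\[
\Phi(x)=x_1\cdots x_m,\qquad d\mu(z)=\frac{m-1}{\pi}(1-|z|^2)^{m-2}\,dA(z).
\]
By~\cite[Theorem~4.1]{BURBEA}, the condition $(\dag)$ holds with all $\tilde p_j=2$. The extremals are the tuples $(C_1K_w,\dots,C_mK_w)$, where $C_j\neq0$, $w\in\mathbf U^n$ and $K_w(z)=\prod_{k=1}^n(1-z_k\overline w_k)^{-1}$. Theorem~\ref{TH.MAIN} therefore gives
\[
\int_{\mathbf U^n}\prod_{j=1}^m|f_j|^{p_j}\,d\nu_n\le\prod_{j=1}^m\|f_j\|_{p_j}^{p_j},
\qquad f_j\in H^{p_j}(\mathbf U^n),\quad 0<p_j<\infty .
\]
When no $f_j$ is identically zero, equality holds precisely for $f_j=c_jK_w^{2/p_j}$, with $c_j\ne0$ and the same $w$ for all $j$.

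\subsection{Remarks}\label{SEC.REMARKS}
If $\mu(\mathbf U)=1$, the inequality in $(\dag)$ for any single dimension implies it for dimension one, by testing on functions of $z_1$ alone. For general $\mu$, a single dimension $n\ge2$ is not enough for Theorem~\ref{TH.MAIN}. We construct $\Phi$ and $\mu$, with $m=1$ and $n=2$, for which~\eqref{INEQ.MAIN} holds for the exponent $2$ and fails for some $p>0$.

Let $b=\sqrt8/3$, $k(z)=(1-bz)^{-1}$, $a_1=(b,0)$ and $a_2=(0,b)$. The reproducing kernels of $H^2(\mathbf U^2)$ at $a_1,a_2$ have the Gram matrix $\left(\begin{smallmatrix}9&1\\1&9\end{smallmatrix}\right)$, whose norm is $10$. Hence $\|f\|_2=1$ implies $\min_i|f(a_i)|^2\le5$, and it also implies $|f(0)|\le1$.

The function $G(z,w)=k(z)+k(w)$ has positive real part, $G(a_i)=10$ and $\|G\|_2^2=20$. The series $\log|\zeta-\omega|=-\sum_{l\ge1}\operatorname{Re}(\zeta\overline\omega)^l/l$ gives
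\[
\int_{\mathbf T^2}|G|^2\log|\zeta-\omega|\,dm_2=\log(1-b^2)=-\log9 .
\]
Let $F$ be the positive multiple of $(z-w)G^{2/p}$ with $\|F\|_p=1$. As $p\to0$,
\[
|F(a_i)|^p=\frac{100\,b^p}{\int_{\mathbf T^2}|\zeta-\omega|^p|G|^2\,dm_2}
=5+5p\Bigl(\frac{\log9}{20}-\frac12\log\frac98\Bigr)+o(p).
\]
Since $(9/8)^{10}<9$, we can fix $p$, $s$ and $t$ with $5<s<t<|F(a_i)|^p$.

The unit ball of $H^2(\mathbf U^2)$ is locally equicontinuous. So there are small disjoint discs $D_0\ni0$ and $D_b\ni b$ in $\mathbf U$ with two properties. First, $|F|^p>t$ on both $D_b\times D_0$ and $D_0\times D_b$. Second, if $\|f\|_2=1$, then $|f|^2\le s$ on at least one of these two sets and on $D_0\times D_0$. Choose a probability measure $\sigma$ on $\mathbf U$, with bounded positive density, such that $\sigma(D_0)=0.66$ and $\sigma(D_b)=0.33$. Then $\tau=\sigma\times\sigma$ satisfies
\[
\tau\{|F|^p>t\}>0.43,\qquad \tau\{|f|^2>s\}<0.35\quad\text{whenever }\|f\|_2=1 .
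\]

Every $f$ with $\|f\|_2=1$ satisfies $|f|^2\le Q$, where $Q=(1-|z|^2)^{-1}(1-|w|^2)^{-1}$. Fix $\gamma>0$ so small that $\int(Q^\gamma-1)\,d\tau\le0.01$, and fix $\lambda\in(1,t/s)$. Let $\chi$ be continuous and nondecreasing, equal to $10^{-4}$ on $[0,1]$, to $10^{-2}$ on $[\lambda,\lambda s]$, and to $1$ on $[t,\infty)$. Put $\Phi(x)=x^\gamma\chi(x)$. For $x>0$ and $\|f\|_2=1$,
\[
\int\Phi(x|f|^2)\,d\tau\le x^\gamma\Bigl(0.01+\int\chi(x|f|^2)\,d\tau\Bigr).
\]
The right side is at most $0.37x^\gamma\le3700\,\Phi(x)$ if $x\le\lambda$, and at most $1.01x^\gamma\le101\,\Phi(x)$ if $x>\lambda$. So the least constant $C$ for which $\int\Phi(|f|^2)\,d\tau\le C\,\Phi(\|f\|_2^2)$ on $H^2(\mathbf U^2)$ satisfies $0<C\le3700$. On the other hand,
\[
\int\Phi(|F|^p)\,d\tau>0.43=4300\,\Phi(\|F\|_p^p).
\]
Thus $\Phi$ and $\mu=C^{-1/2}\sigma$ have the required properties.

\end{document}
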